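\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{sectsty}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\sectionfont{\scshape\centering\fontsize{11}{14}\selectfont}
\subsectionfont{\scshape\fontsize{11}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\Pinf}{\mathfrak{P}_\infty}
\newcommand{\Tr}{\operatorname{Tr}}

\title{\large\bf ISDE WITH LOGARITHMIC INTERACTION AND SYNCHRONOUS COUPLING}
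\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Assiotis and Mirsajjadi proved that the rescaled eigenvalue dynamics of Rider and Valk\'o converge, from every initial condition, to an infinite-dimensional Feller diffusion. They also proved that this diffusion solves an infinite system of stochastic differential equations (ISDE) with logarithmic interaction, and that it converges in the long run to the inverse Bessel point process. We give a short proof of all these statements. The main observation is that, when the systems of different sizes are driven by the same Brownian motions, an identity in four variables makes them a Cauchy sequence. No intertwining, duality or explicit transition density is needed. The argument also shows that the solutions of the ISDE are strong, and it gives rates of convergence both in the number of particles and in time.
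\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Infinite systems of one-dimensional diffusions with logarithmic interaction arise as local limits of eigenvalue dynamics. They are hard to construct because the force between two particles is singular at short range and decays slowly at long range. The Dirichlet form theory of Osada and Tanemura \cite{OT} gives solutions from almost every configuration with respect to an equilibrium measure. For Dyson's model in the bulk, Tsai \cite{Tsai} obtained solutions from an explicit class of configurations.

Assiotis and Mirsajjadi \cite{AM24} found a model in which every initial condition can be treated. It comes from a matrix diffusion of Rider and Valk\'o \cite{RV}. After rescaling, the eigenvalues satisfy
\begin{equation}\label{SDE}
\dd\sx_i^{(N)}=\sx_i^{(N)}\dd\sw_i+\Bigg(\frac{1}{2N}-\frac{\eta}{2}\sx_i^{(N)}+\sum_{j\le N,\,j\ne i}\frac{\sx_i^{(N)}\sx_j^{(N)}}{\sx_i^{(N)}-\sx_j^{(N)}}\Bigg)\dd t,\qquad 1\le i\le N,
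\end{equation}
where $\eta\in\mathbb{R}$ and $\sw_1,\sw_2,\dots$ are independent standard Brownian motions. In \cite{AM24} the limit $N\to\infty$ is first built abstractly, from intertwining relations between the semigroups of \eqref{SDE}. A uniform approximation theorem for spectra of random matrices then shows that it is the limit. Our purpose is to obtain the main results of that paper directly from It\^o's formula.

\subsection{Main results}

Let $\W_{N,+}=\{x_1\ge\dots\ge x_N\ge0\}$ and $\W_{\infty,+}=\{x_1\ge x_2\ge\dots\ge0\}$. A superscript $\circ$ means that all the inequalities are strict. From every point of $\W_{N,+}$, equation \eqref{SDE} has a pathwise unique, non-exploding strong solution in $\W_{N,+}$, and its coordinates are distinct at all positive times. As in \cite{AM24}, we take this fact about fixed $N$ from Graczyk and Ma{\l}ecki \cite{GM}.

\begin{defn}
Let
\[
\Omega_+=\Big\{\omega=(\bx,\gamma)\in\W_{\infty,+}\times\mathbb{R}_+:\sum_{i}x_i\le\gamma\Big\},\qquad
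\Omega_+^0=\Big\{\omega\in\Omega_+:\sum_i x_i=\gamma\Big\},
\]
with the product topology, and put
\[
\dist(\omega,\omega')^2=\sum_{i=1}^\infty(x_i-x_i')^2+(\gamma-\gamma')^2 .
\]
\end{defn}

We check in Section \ref{SecSpace} that $\dist$ induces the topology of $\Omega_+$.

\begin{defn}
We regard $\W_{N,+}$ as a subset of $\Omega_+^0$, by setting $x_i=0$ for $i>N$ and $\gamma=\sum_i x_i$. The solution of \eqref{SDE}, viewed in $\Omega_+$, is denoted by $\bX^{(N)}_t=\big((\sx^{(N)}_i(t))_{i\ge1},\bg^{(N)}(t)\big)$.
\end{defn}

The four theorems below contain Theorems 1.3, 1.4, 1.7 and 1.9 of \cite{AM24}. Each ``in addition'' clause goes beyond what is proved there. Throughout, $\kappa=2+|\eta|$.

\begin{thm}\label{ThmConv}
Let $\eta\in\mathbb{R}$. There is exactly one Feller semigroup $(\Pinf(t))_{t\ge0}$ on $\Omega_+$ whose process $\bX_t^\omega=\big((\sx_i(t))_{i\ge1},\bg(t)\big)$, started at $\omega$, has the following property. For every $\omega\in\Omega_+$, if $\bX_0^{(N)}\to\omega$ then
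\[
\bX^{(N)}\overset{\mathrm{d}}{\longrightarrow}\bX^\omega\quad\text{in }C(\mathbb{R}_+,\Omega_+).
\]
The process $\bX^\omega$ is a diffusion, and the processes can be coupled so that, almost surely, for all $T$,
\begin{equation}\label{l2}
\sup_{t\le T}\sum_{i=1}^\infty\big(\sx_i^{(N)}(t)-\sx_i(t)\big)^2\longrightarrow0 .
\end{equation}
In addition, $\bX^\omega$ can be chosen adapted to the Brownian motions in \eqref{SDE}, in such a way that for every starting point $\bX_0^{(N)}\in\W_{N,+}$ and all $T,\delta>0$,
\begin{equation}\label{RateN}
\Prob\Big(\sup_{t\le T}\dist\big(\bX_t^{(N)},\bX_t^\omega\big)>\delta\Big)\le\frac{\ee^{\kappa T}}{\delta^2}\Big(\dist\big(\bX_0^{(N)},\omega\big)^2+\frac1N\Big).
\end{equation}
\end{thm}

The second result describes the motion of the limiting particles.

\begin{thm}\label{ThmISDE}
Let $\eta\in\mathbb{R}$ and $\omega=(\bx,\gamma)\in\Omega_+$ with $\bx\in\W^\circ_{\infty,+}$. Almost surely, for all $t\ge0$, the configuration $(\sx_i(t))_{i\ge1}$ lies in $\W^\circ_{\infty,+}$ and
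\begin{equation}\label{ISDE}
\sx_i(t)=x_i+\int_0^t\sx_i\,\dd\sw_i-\frac\eta2\int_0^t\sx_i\,\dd s+\int_0^t\sum_{j\ne i}\frac{\sx_i\sx_j}{\sx_i-\sx_j}\,\dd s,\qquad i\ge1,
\end{equation}
with independent standard Brownian motions $\sw_i$. For fixed $\bx$, different values of $\gamma$ give solutions with different laws. The map $t\mapsto\sum_i\sx_i(t)$ is almost surely continuous on $[0,\infty)$ precisely when $\gamma=\sum_ix_i$, and in that case $(\sx_i)_{i\ge1}$ is a Markov process. In addition, all these solutions are strong: they are adapted to the filtration of $(\sw_i)_{i\ge1}$.
\end{thm}

We turn to the long-time behaviour, for which $\eta>-1$ is assumed.

\begin{defn}
Let $\xi_1<\xi_2<\cdots$ be the points of the determinantal process on $(0,\infty)$ with the Bessel kernel
\[
\mathbb{J}_\eta(x,y)=\frac{\sqrt x\,J_{\eta+1}(\sqrt x)J_\eta(\sqrt y)-\sqrt y\,J_{\eta+1}(\sqrt y)J_\eta(\sqrt x)}{2(x-y)} .
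\]
We write $\mathsf{IBes}_\eta$ for the law of $(4/\xi_i)_{i\ge1}$ on $\W^\circ_{\infty,+}$.
\end{defn}

\begin{defn}
We write $\mathfrak{M}^\eta$ for the probability measure carried by $\Omega_+^0$ whose $\bx$-marginal is $\mathsf{IBes}_\eta$. Its existence is part of Proposition \ref{PropInv}.
\end{defn}

\begin{thm}\label{ThmEq}
Let $\eta>-1$. For every initial law on $\Omega_+$, the law of $\bX_t$ converges weakly to $\mathfrak{M}^\eta$ as $t\to\infty$, and $\mathfrak{M}^\eta$ is the only invariant probability measure. In addition, if $0<p\le1$ and $p<1+\eta$, there is $C=C(\eta,p)$ such that
\begin{equation}\label{RateT}
\big|\Pinf(t)f(\omega)-\mathfrak{M}^\eta(f)\big|\le C(1+\gamma^p)\,\ee^{-p(1+\eta-p)t/2}
\end{equation}
for all $\omega=(\bx,\gamma)$, all $t\ge0$, and all bounded $f$ that are $p$-H\"older for $\dist$ with constant one.
\end{thm}

\begin{rmk}
In \cite{AM24} the inverse Bessel points are printed as $8/\xi_i$. For the drift $1/(2N)$ in \eqref{SDE} the correct constant is $4$, as the proof of Proposition \ref{PropInv} shows. This is also the value used in \cite{AL}.
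\end{rmk}

\begin{thm}\label{ThmStat}
Let $\eta>-1$, and start $\bX$ from a law $\mathfrak{m}$ on $\Omega_+$ whose $\bx$-marginal is $\mathsf{IBes}_\eta$. Then $(\sx_i)_{i\ge1}$ solves \eqref{ISDE}. The configuration $(\sx_i(t))_{i\ge1}$ has law $\mathsf{IBes}_\eta$ for all $t\ge0$ if and only if $\mathfrak{m}=\mathfrak{M}^\eta$.
\end{thm}

\subsection{Strategy of proof}

\textbf{(a) Convergence and the Feller property.} Drive the systems of sizes $N$ and $M$ by the same Brownian motions, and let $u$ be the difference of the two configurations. The singular interaction is not dissipative in $\ell^2$. However, the identity \eqref{Identity} shows that its contribution to the growth of $\|u\|^2$ is at most $(\sum_iu_i)^2$. This is the squared difference of the $\gamma$-coordinates, whose own equation contains no interaction at all. So the estimate closes in the metric $\dist$, with constants independent of $N$ and $M$. One inequality then gives the existence of the limit, the convergence, and continuity in the initial state.

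\textbf{(b) Equilibrium.} The matrix equation behind \eqref{SDE} is linear. The influence of the initial condition is therefore bounded by the trace of one non-negative matrix. A fractional moment of this trace decays exponentially, uniformly in $N$.

\textbf{(c) The ISDE.} The $k$ largest particles pull mass out of the others at rate at least $k$. This shows that $\bg(t)=\sum_i\sx_i(t)$ for $t>0$, and it also identifies the invariant measure. Once collisions are excluded, the drift is a continuous function along the limiting path. Since the Brownian motions do not depend on $N$, we can pass to the limit in \eqref{SDE} term by term.

\subsection{Previous approaches}

\textbf{(1)} The proof in \cite{AM24} uses the method of intertwiners of Borodin and Olshanski \cite{BO} and the classification of ergodic unitarily invariant measures \cite{OV}. It also needs a core for each finite-dimensional generator and an asymptotic analysis of determinants of splines. The equilibrium measure is identified there through \cite{Wishart}. The same machinery underlies the later work \cite{AM26,Mir} on Brownian motion on $\mathrm{GL}_N(\mathbb{C})$. We use none of it.

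\textbf{(2)} Assiotis and Li \cite{AL} recently proved uniqueness in law for the martingale problem solved by the limiting characteristic polynomial, through a duality with finite-dimensional diffusions. Together with tightness, such a result offers a second route to convergence in law. Our argument needs no tightness on path space, no limiting martingale problem and no dual process. The problem of a rate of convergence to equilibrium was posed in \cite{AM24}. In \cite{AL} it is asked whether the rate is exponential, and it is suggested that duality and coupling should lead to such estimates. The bound \eqref{RateT} gives an exponential rate for the present model.

\textbf{(3)} Comparing two solutions driven by the same noise is a classical idea. For Dyson's model the interaction is monotone, and this gives uniqueness at fixed $N$ \cite{CL}; see \cite{GM} for more general systems. Tsai \cite{Tsai} used a monotonicity of the gaps to construct strong solutions in infinite volume. The closest precedent for (a) that we know is the work of Guillin, Le Bris and Monmarch\'e \cite{GLM}. They couple log and Riesz gases of different sizes and prove a Cauchy property for the empirical measures, in the mean-field regime. We have not found the estimate of Proposition \ref{PropCoupling} in the literature.

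\textbf{(4)} Several ingredients of (b) and (c) are borrowed, although we prove them again. The matrix process is due to \cite{RV}, and its explicit solution is used in \cite{AM24} at fixed $N$. The Lyapunov function of Section \ref{SecNonInt}, the sign of its drift, and the form \eqref{Bi} of the interaction all come from \cite{AM24}. Lemma \ref{LemTail} is a quantitative, finite-$N$ relative of an argument made there in the limit.

Apart from textbook material, we rely on two published results: the well-posedness of \eqref{SDE} recalled above, and the hard-edge limit of the Laguerre ensemble stated in Section \ref{SecInv}. The second is not needed for Theorems \ref{ThmConv} and \ref{ThmISDE}.

\subsection{Open problems}

\begin{enumerate}
\item \textbf{The Cauchy model.} The last section of \cite{AM24} applies intertwiners to a second model, whose particles can change sign. We do not treat it. Is there a coupling estimate for that model?
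\item \textbf{Sharp rates.} We do not know whether the exponent in \eqref{RateT}, optimised over $p$, is the best possible.
\end{enumerate}

\paragraph{Organisation of the paper} Section \ref{SecConv} contains the whole proof of Theorem \ref{ThmConv}. In Section \ref{SecFinite} we prove some estimates that are uniform in $N$, and deduce Theorem \ref{ThmEq}. Theorems \ref{ThmISDE} and \ref{ThmStat} are proved in Section \ref{SecISDE}.

\section{Convergence of coupled Markov processes}\label{SecConv}

We fix one sequence $(\sw_i)_{i\ge1}$, with augmented filtration $(\mathscr{F}_t)_{t\ge0}$, and use it to solve \eqref{SDE} for every $N$ and every starting point. The \emph{drift} of an It\^o process is the density of its finite variation part.

We use the following standard fact repeatedly. Suppose an It\^o process $S$ has a deterministic starting value and non-positive drift, and is bounded below on bounded time intervals. Then it is a supermartingale, by localisation and Fatou's lemma. If $S\ge0$ on $[s,T]$, then also
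\begin{equation}\label{Max}
\Prob\Big(\sup_{s\le t\le T}S_t\ge a\Big)\le\frac{\E S_s}{a},\qquad a>0 .
\end{equation}

\subsection{The state space}\label{SecSpace}

For $\omega\in\Omega_+$ and $j\ge k$ we have $x_j\le\gamma/k$. Hence
\begin{equation}\label{Tail2}
\sum_{j>k}x_j^2\le\frac{\gamma^2}{k}.
\end{equation}
So coordinatewise convergence in $\Omega_+$ is the same as convergence for $\dist$. By Fatou's lemma, $(\Omega_+,\dist)$ is complete and the sets $\{\gamma\le C\}$ are compact. Thus $C_0(\Omega_+)$ consists of the continuous functions that tend to zero as $\gamma\to\infty$.

Every $\omega\in\Omega_+$ is the limit of the points $\omega^{(N)}\in\W^\circ_{N,+}$ with coordinates
\begin{equation}\label{Approx}
x_i^{(N)}=x_i+\frac1N\Big(\gamma-\sum_{j=1}^\infty x_j+2^{-i}\Big),\qquad 1\le i\le N .
\end{equation}

\subsection{The coupling estimate}

Put $h(a,b)=ab/(a-b)$ for $a>b\ge0$, and $h(0,0)=0$. For a finite configuration padded with zeros, whose non-zero coordinates are distinct, define
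\[
b_i(\bx)=\sum_{j>i}h(x_i,x_j)-\sum_{j<i}h(x_j,x_i),\qquad c_i^{(N)}=\frac{\mathbf{1}_{i\le N}}{2N}.
\]
Then \eqref{SDE} takes the following form, which is valid for all $i\ge1$:
\begin{equation}\label{Padded}
\dd\sx_i^{(N)}=\sx_i^{(N)}\dd\sw_i+\Big(c_i^{(N)}-\frac\eta2\sx_i^{(N)}+b_i(\sx^{(N)})\Big)\dd t .
\end{equation}
Since $\sum_ib_i=0$ and $\sum_ic_i^{(N)}=1/2$, we have
\begin{equation}\label{Gamma}
\dd\bg^{(N)}=\sum_i\sx_i^{(N)}\dd\sw_i+\frac12\big(1-\eta\bg^{(N)}\big)\dd t .
\end{equation}

\begin{lem}\label{LemKey}
Let $\bx,\mathbf{y}$ be two configurations as above, and let $u=\bx-\mathbf{y}$. Then, in $\ell^2$,
\[
2\big\langle u,b(\bx)-b(\mathbf{y})\big\rangle\le\Big(\sum_iu_i\Big)^2-\|u\|^2 .
\]
\end{lem}

\begin{proof}
Let $i<j$. If $x_i>x_j$ and $y_i>y_j$, then
\begin{equation}\label{Identity}
(u_i-u_j)\big(h(x_i,x_j)-h(y_i,y_j)\big)=u_iu_j-\frac{(x_iy_j-x_jy_i)^2}{(x_i-x_j)(y_i-y_j)} .
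\end{equation}
To check this, write $\alpha=x_i-x_j$ and $\beta=y_i-y_j$, so that $u_i-u_j=\alpha-\beta$. The left-hand side minus $u_iu_j$ equals
\[
x_iy_j+x_jy_i-\frac{\beta}{\alpha}x_ix_j-\frac{\alpha}{\beta}y_iy_j=-\frac{(\beta x_i-\alpha y_i)(\beta x_j-\alpha y_j)}{\alpha\beta},
\]
and both factors in the numerator equal $x_jy_i-x_iy_j$.

If instead $x_i=x_j=0$, the left-hand side of \eqref{Identity} equals $y_iy_j=u_iu_j$. The case $y_i=y_j=0$ is symmetric. So the left-hand side is always at most $u_iu_j$. Its sum over $i<j$ is $\langle u,b(\bx)-b(\mathbf{y})\rangle$, and $2\sum_{i<j}u_iu_j=(\sum_iu_i)^2-\|u\|^2$.
\end{proof}

\begin{prop}\label{PropCoupling}
Let $\bX^{(N)}$ and $\bX^{(M)}$ start from arbitrary points of $\W_{N,+}$ and $\W_{M,+}$. For all $T,\delta>0$,
\begin{equation}\label{Coupling}
\Prob\Big(\sup_{t\le T}\dist\big(\bX_t^{(N)},\bX_t^{(M)}\big)>\delta\Big)\le\frac{\ee^{\kappa T}}{\delta^2}\Big(\dist\big(\bX_0^{(N)},\bX_0^{(M)}\big)^2+\Big|\frac1N-\frac1M\Big|\Big).
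\end{equation}
\end{prop}

\begin{proof}
Let $u=\sx^{(N)}-\sx^{(M)}$ and $U=\sum_iu_i$, so that the squared distance is $D=\|u\|^2+U^2$. Let $c=c^{(N)}-c^{(M)}$ and $\varepsilon=|1/N-1/M|$. A direct computation gives $\|c\|^2=\varepsilon/4$.

By \eqref{Padded} and Lemma \ref{LemKey}, at positive times the drift of $\|u\|^2$ is
\[
(1-\eta)\|u\|^2+2\langle u,c\rangle+2\big\langle u,b(\sx^{(N)})-b(\sx^{(M)})\big\rangle\le-\eta\|u\|^2+U^2+2\langle u,c\rangle .
\]
By \eqref{Gamma}, $\dd U=\sum_iu_i\,\dd\sw_i-\frac\eta2U\dd t$. So the drift of $U^2$ is $-\eta U^2+\|u\|^2$. Adding the two, and using $2\langle u,c\rangle\le D+\varepsilon$, we find that the drift of $D$ is at most
\[
(2-\eta)D+\varepsilon\le\kappa(D+\varepsilon).
\]
Now apply \eqref{Max} to $\ee^{-\kappa t}(D_t+\varepsilon)$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmConv}}

\textbf{Construction and convergence.} Start $\bX^{(N)}$ from the points \eqref{Approx}. By \eqref{Coupling}, these processes form a Cauchy sequence in probability in the complete space $C(\mathbb{R}_+,\Omega_+)$. Let $\bX^\omega$ be the limit. It is continuous and adapted, and it starts at $\omega$.

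Letting $M\to\infty$ in \eqref{Coupling} gives \eqref{RateN}. Hence $\bX^{(N)}\to\bX^\omega$ in probability whenever $\bX_0^{(N)}\to\omega$. This implies convergence in distribution, and Skorokhod's representation theorem in $C(\mathbb{R}_+,(\Omega_+,\dist))$ gives \eqref{l2}. Letting $N\to\infty$ in \eqref{RateN} gives
\begin{equation}\label{Lip}
\Prob\Big(\sup_{t\le T}\dist\big(\bX_t^{\omega'},\bX_t^\omega\big)>\delta\Big)\le\frac{\ee^{\kappa T}}{\delta^2}\,\dist(\omega',\omega)^2 .
\end{equation}

\textbf{The Markov property.} For $f\in C_b(\Omega_+)$ put $\Pinf(t)f(\omega)=\E f(\bX_t^\omega)$. This is continuous in $\omega$, by \eqref{Lip}. Let $\mathsf{P}_N(t)$ be the semigroup of \eqref{SDE}. We have just shown that
\begin{equation}\label{SemiConv}
\mathsf{P}_N(t)f(\bx^{(N)})\longrightarrow\Pinf(t)f(\omega)\qquad\text{whenever }\bx^{(N)}\in\W_{N,+},\ \bx^{(N)}\to\omega .
\end{equation}
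Now let $N\to\infty$ in the identity $\E[f(\bX^{(N)}_{s+t})\,|\,\mathscr{F}_s]=\mathsf{P}_N(t)f(\bX_s^{(N)})$, along a subsequence on which the paths converge almost surely. By \eqref{SemiConv} and bounded convergence,
\[
\E\big[f(\bX^\omega_{s+t})\,\big|\,\mathscr{F}_s\big]=\Pinf(t)f(\bX^\omega_s).
\]
So $\bX^\omega$ is a Markov process with semigroup $\Pinf$.

\textbf{The Feller property.} By \eqref{Gamma} and $\sum_ix_i^2\le\gamma^2$, the drift of $(1+\bg^{(N)})^{\pm1}$ is at most $\kappa(1+\bg^{(N)})^{\pm1}$. The supermartingale property and Fatou's lemma give
\begin{equation}\label{Moments}
\E\big(1+\bg(t)\big)^{\pm1}\le\ee^{\kappa t}(1+\gamma)^{\pm1}.
\end{equation}
With the minus sign, this shows that $\Prob(\bg(t)\le C)\to0$ as $\gamma\to\infty$, for every $C$. Hence $\Pinf(t)$ preserves $C_0(\Omega_+)$. Continuity of the paths gives $\Pinf(t)f\to f$ pointwise as $t\to0$. So the semigroup is Feller, and the process is strong Markov. Finally, \eqref{SemiConv} determines the semigroup uniquely. \qed

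\medskip

From now on, \emph{passing to the limit} means starting $\bX^{(N)}$ from \eqref{Approx} and letting $N\to\infty$ along a subsequence on which $\bX^{(N)}\to\bX^\omega$ almost surely. If $\omega$ is random and independent of the $\sw_i$, everything applies conditionally on $\omega$, because \eqref{Approx} is measurable in $\omega$.

\section{Properties of the finite-dimensional diffusions}\label{SecFinite}

In this section $\bX^{(N)}$ starts from a point $\bx\in\W^\circ_{N,+}$ with $\gamma=\sum_ix_i$. We drop the superscript $N$ from its coordinates.

\subsection{Positivity and a tail bound}

Put $q_{ij}=\sx_j/(\sx_i-\sx_j)$ for $i\neq j$. Then $q_{ij}+q_{ji}=-1$, and $q_{ij}\ge0$ for $i<j$. As long as $\sx_N>0$,
\begin{equation}\label{Log}
\dd\log\sx_i=\dd\sw_i+\Big(\frac1{2N\sx_i}-\frac{1+\eta}2+\sum_{j\ne i}q_{ij}\Big)\dd t .
\end{equation}

\begin{lem}\label{LemPos}
The process stays in $\W^\circ_{N,+}$. For $n\le N$ and all $t\ge0$,
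\begin{equation}\label{Pos}
\prod_{i\le n}\sx_i(t)\ge\ee^{-n(n+\eta)t/2}\prod_{i\le n}x_i\,\ee^{\sw_i(t)} .
\end{equation}
\end{lem}

\begin{proof}
Sum \eqref{Log} over $i\le n$. The terms $q_{ij}$ with $i,j\le n$ add up to $-n(n-1)/2$. Those with $j>n$ are non-negative, as are the terms $1/(2N\sx_i)$. This gives \eqref{Pos} up to the first zero of $\sx_N$. The case $n=N$, together with non-explosion, shows that there is no such zero.
\end{proof}

Let $R_k(\omega)=\gamma-\sum_{i\le k}x_i$. This is a continuous function on $\Omega_+$, and it decreases to $\gamma-\sum_ix_i$ as $k\to\infty$.

\begin{lem}\label{LemTail}
Let $N>k\ge2+2|\eta|$. For $0\le s\le T$ and $\delta>0$,
\begin{align}
\E\,R_k(\bX^{(N)}_s)^2&\le k^{-2}+\ee^{-ks}\gamma^2,\label{TailMean}\\
\Prob\Big(\sup_{s\le t\le T}R_k(\bX_t^{(N)})^2>\delta\Big)&\le\delta^{-1}\big(k^{-2}+\ee^{-ks}\gamma^2+T/k\big).\label{TailSup}
\end{align}
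\end{lem}

\begin{proof}
Write $R=\sum_{j>k}\sx_j$. Since $h(a,b)\ge b$, the drift of $R$ is
\[
\frac{N-k}{2N}-\frac\eta2R-\sum_{i\le k<j}h(\sx_i,\sx_j)\le\frac12-\Big(k+\frac\eta2\Big)R .
\]
Its quadratic variation has density $\sum_{j>k}\sx_j^2\le R^2$. Using $R\le1/k+kR^2/4$ and $3k/4\ge1-\eta$, we see that the drift of $R^2$ is at most
\[
R-(2k+\eta-1)R^2\le\frac1k-kR^2 .
\]
So $\ee^{kt}(R^2-k^{-2})$ is a supermartingale, which gives \eqref{TailMean}. To get \eqref{TailSup}, apply \eqref{Max} to $R^2+(T-t)/k$.
\end{proof}

\subsection{The matrix process and loss of memory}

Let $\boldsymbol{\Gamma}$ be an $N\times N$ matrix whose entries have independent standard Brownian motions as real and imaginary parts. Let $\mathbf{G}$ be the invertible solution of
\[
\dd\mathbf{G}=\tfrac12\,\dd\boldsymbol{\Gamma}\,\mathbf{G}-\tfrac{\eta+N}{4}\,\mathbf{G}\,\dd t,\qquad\mathbf{G}_0=\mathbf{I}.
\]
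Define the non-negative definite matrices
\[
\mathbf{Z}_t=\mathbf{G}_t\operatorname{diag}(\bx)\mathbf{G}_t^\dag,\qquad
\mathbf{K}_t=\frac1{2N}\mathbf{G}_t\Big(\int_0^t\mathbf{G}_s^{-1}(\mathbf{G}_s^{-1})^\dag\dd s\Big)\mathbf{G}_t^\dag,\qquad
\mathbf{H}_t=\mathbf{Z}_t+\mathbf{K}_t .
\]
Note that $\mathbf{K}$ does not depend on $\bx$. Since $\dd\boldsymbol{\Gamma}\,\mathbf{A}\,\dd\boldsymbol{\Gamma}^\dag=2\Tr(\mathbf{A})\mathbf{I}\,\dd t$, It\^o's formula gives
\begin{equation}\label{Matrix}
\dd\mathbf{H}=\frac12\big(\dd\boldsymbol{\Gamma}\,\mathbf{H}+\mathbf{H}\,\dd\boldsymbol{\Gamma}^\dag\big)+\Big(\frac12\Tr(\mathbf{H})\mathbf{I}-\frac{\eta+N}2\mathbf{H}+\frac{1}{2N}\mathbf{I}\Big)\dd t .
\end{equation}
The matrix $\mathbf{Z}$ solves the same equation without the term $\mathbf{I}/(2N)$. Equation \eqref{Matrix} is the rescaled Rider--Valk\'o equation.

\begin{lem}\label{LemEig}
The ordered eigenvalues of $\mathbf{H}$ have the law of the solution of \eqref{SDE} started at $\bx$.
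\end{lem}

\begin{proof}
While the eigenvalues $\lambda_i$ stay in $\W^\circ_{N,+}$, they are smooth functions of $\mathbf{H}$. With unit eigenvectors $v_i$, second order perturbation theory gives
\[
\dd\lambda_i=v_i^\dag\,\dd\mathbf{H}\,v_i+\sum_{j\ne i}\frac{|v_i^\dag\,\dd\mathbf{H}\,v_j|^2}{\lambda_i-\lambda_j},\qquad
|v_i^\dag\,\dd\mathbf{H}\,v_j|^2=\frac{\lambda_i^2+\lambda_j^2}{2}\,\dd t .
\]
The martingale part is $\lambda_i\operatorname{Re}(v_i^\dag\,\dd\boldsymbol{\Gamma}\,v_i)$. By L\'evy's theorem, the processes $\int\operatorname{Re}(v_i^\dag\,\dd\boldsymbol{\Gamma}\,v_i)$ are independent standard Brownian motions. Moreover,
\[
\sum_{j\ne i}\frac{\lambda_i^2+\lambda_j^2}{2(\lambda_i-\lambda_j)}=\sum_{j\ne i}\frac{\lambda_i\lambda_j}{\lambda_i-\lambda_j}+\frac{N\lambda_i-\Tr\mathbf{H}}{2}.
\]
So the eigenvalues solve \eqref{SDE} until they leave $\W^\circ_{N,+}$. The coefficients are smooth there, so local uniqueness and Lemma \ref{LemPos} show that they never leave.
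\end{proof}

For $0<p\le1$, let $\mathcal{H}_p$ be the set of bounded $f:\Omega_+\to\mathbb{R}$ with $|f(\omega)-f(\omega')|\le\dist(\omega,\omega')^p$. Put $r=p(1+\eta-p)/2$.

\begin{prop}\label{PropForget}
For $f\in\mathcal{H}_p$, for $\omega,\omega'\in\Omega_+$ and for $t\ge0$,
\begin{equation}\label{Forget}
\big|\Pinf(t)f(\omega)-\Pinf(t)f(\omega')\big|\le\frac2p\big(\gamma^p+\gamma'^{\,p}\big)\ee^{-rt}.
\end{equation}
\end{prop}

\begin{proof}
Let $\tau=\Tr\mathbf{Z}>0$ and $\sigma=\tau^2-\Tr\mathbf{Z}^2\in[0,\tau^2]$. The equation for $\mathbf{Z}$ gives
\[
\dd\tau=\operatorname{Re}\Tr(\dd\boldsymbol{\Gamma}\,\mathbf{Z})-\frac\eta2\tau\,\dd t,\qquad\dd\langle\tau\rangle=\Tr\mathbf{Z}^2\,\dd t,\qquad\Tr(\dd\mathbf{Z}\,\dd\mathbf{Z})=N\Tr\mathbf{Z}^2\,\dd t .
\]
So $\tau^2$ has drift $-\eta\tau^2+\Tr\mathbf{Z}^2$, and $\Tr\mathbf{Z}^2$ has drift $-\eta\Tr\mathbf{Z}^2+\tau^2$. Hence $\sigma$ has drift $-(1+\eta)\sigma$. By the supermartingale property and Jensen's inequality,
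\[
\E\,\sigma_t^{p/2}\le\gamma^p\ee^{-p(1+\eta)t/2}.
\]
Next, the drift of $\tau^p$ is
\[
-r\tau^p+\frac{p(1-p)}2\tau^{p-2}\sigma\le-r\tau^p+\frac{p(1-p)}2\sigma^{p/2}.
\]
By localisation and Fatou's lemma,
\begin{equation}\label{Trace}
\ee^{rt}\,\E\,\tau_t^p\le\gamma^p\Big(1+\frac{p(1-p)}2\int_0^t\ee^{-p^2s/2}\dd s\Big)\le\frac{\gamma^p}{p}.
\end{equation}

Since $\mathbf{H}_t-\mathbf{K}_t=\mathbf{Z}_t\ge0$, each ordered eigenvalue of $\mathbf{H}_t$ is at least the corresponding eigenvalue of $\mathbf{K}_t$. The differences add up to $\tau_t$. So the two spectra, as points of $\Omega_+$, are at distance at most $2\tau_t$. By Lemma \ref{LemEig} and \eqref{Trace},
\[
\big|\mathsf{P}_N(t)f(\bx)-\E f(\operatorname{spec}\mathbf{K}_t)\big|\le\frac2p\gamma^p\ee^{-rt}.
\]
The second term on the left does not depend on $\bx$. Apply this bound at the approximations \eqref{Approx} of $\omega$ and $\omega'$, use the triangle inequality, and conclude by \eqref{SemiConv}.
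\end{proof}

\subsection{The invariant measure}\label{SecInv}

Let $\eta>-1$. We need the classical hard-edge limit \cite{Forrester,TW}; see also \cite{RR} for the joint convergence. Suppose $0<y_1<\dots<y_N$ have density proportional to $\prod_{i<j}(y_i-y_j)^2\prod_iy_i^\eta\ee^{-y_i}$. Then, for every $k$,
\begin{equation}\label{HardEdge}
(4Ny_1,\dots,4Ny_k)\overset{\mathrm{d}}{\longrightarrow}(\xi_1,\dots,\xi_k)\qquad\text{as }N\to\infty .
\end{equation}
Let $\mu_N$ be the law of $x_i=1/(Ny_i)$, $i\le N$. Its density on $\W^\circ_{N,+}$ is
\[
\rho(\bx)\propto\prod_{i<j}(x_i-x_j)^2\prod_ix_i^{-\eta-2N}\ee^{-1/(Nx_i)} .
\]

\begin{prop}\label{PropInv}
The measure $\mathfrak{M}^\eta$ exists, it is the weak limit of $\mu_N$ on $\Omega_+$, and it is invariant for $\Pinf$.
\end{prop}

\begin{proof}
Using $x_i^2/(x_i-x_j)=x_i+x_ix_j/(x_i-x_j)$, one sees that the generator of \eqref{SDE} is $(2\rho)^{-1}\sum_i\partial_i(x_i^2\rho\,\partial_i)$. So the process killed on leaving a smooth relatively compact subdomain of $\W^\circ_{N,+}$ is symmetric with respect to $\mu_N$. Let the subdomain increase to $\W^\circ_{N,+}$. By Lemma \ref{LemPos}, $\mathsf{P}_N(t)$ is symmetric and conservative, so $\mu_N$ is invariant for it.

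For $N>k\ge2+2|\eta|$, invariance and \eqref{TailMean} give
\[
\mu_N(R_k^2\wedge1)\le k^{-2}+\mu_N\big((\ee^{-ks}\gamma^2)\wedge1\big).
\]
Letting $s\to\infty$, we obtain
\begin{equation}\label{StatTail}
\mu_N(R_k^2\wedge1)\le k^{-2}.
\end{equation}
By \eqref{HardEdge}, the $\bx$-marginal of $\mu_N$ converges to $\mathsf{IBes}_\eta$. In particular $x_1$ is tight. Since $\gamma\le kx_1+R_k$, the bound \eqref{StatTail} shows that $\gamma$ is tight too. So $(\mu_N)$ is tight on $\Omega_+$.

Any limit point satisfies \eqref{StatTail} for all large $k$, and is therefore carried by $\Omega_+^0$. Its $\bx$-marginal is $\mathsf{IBes}_\eta$, so it is $\mathfrak{M}^\eta$. Finally, let $N\to\infty$ in $\mu_N(\mathsf{P}_N(t)f)=\mu_N(f)$, for $f\in C_b(\Omega_+)$. By \eqref{SemiConv} and Skorokhod's theorem, $\mathfrak{M}^\eta(\Pinf(t)f)=\mathfrak{M}^\eta(f)$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmEq}}

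Take $0<p\le1$ with $p<1+\eta$, so that $r>0$. Let $f\in\mathcal{H}_p$, and let $\mathfrak{m}$ be the initial law. By invariance,
\[
\big|\mathfrak{m}(\Pinf(t)f)-\mathfrak{M}^\eta(f)\big|\le\iint\big|\Pinf(t)f(\omega)-\Pinf(t)f(\omega')\big|\,\mathfrak{m}(\dd\omega)\,\mathfrak{M}^\eta(\dd\omega').
\]
The right-hand side tends to zero, by \eqref{Forget} and bounded convergence. Every bounded Lipschitz function is a multiple of an element of $\mathcal{H}_p$, so this proves weak convergence. Uniqueness of the invariant measure follows.

For the rate, let $o\in\Omega_+$ be the state with all coordinates zero. Started from $o$, we have $\E\,\bg(1)^p\le\E(1+\bg(1))\le\ee^\kappa$, by \eqref{Moments}. The Markov property and \eqref{Forget} give
\[
\big|\Pinf(t+1)f(o)-\Pinf(t)f(o)\big|\le\frac2p\,\ee^{\kappa}\ee^{-rt}.
\]
Summing over $t,t+1,\dots$ proves \eqref{RateT} at $o$. One more application of \eqref{Forget} proves it at every $\omega$. \qed

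\section{The ISDE}\label{SecISDE}

\subsection{Non-intersection}\label{SecNonInt}

For $n<N$ we use the Lyapunov function of \cite{AM24},
\[
f_n(\bx)=\sum_{i\le n<j\le N}\log\frac{x_i}{x_i-x_j},\qquad\bx\in\W^\circ_{N,+}.
\]
Each term is non-negative and at most $x_j/(x_i-x_j)$. Hence
\begin{equation}\label{fBounds}
\log\frac{x_n}{x_n-x_{n+1}}\le f_n(\bx)\le\frac{n\gamma}{x_n-x_{n+1}} .
\end{equation}

\begin{lem}\label{LemLyap}
For a start in $\W^\circ_{N,+}$, the drift of $f_n(\sx^{(N)})$ is at most $n/(2\sx_n^{(N)})$.
\end{lem}

\begin{proof}
We drop the superscript. The $(i,j)$ term of $f_n$ is $\varphi(g)=-\log(1-\ee^{-g})$, evaluated at $g=\log\sx_i-\log\sx_j$. Here $\varphi'(g)=-q_{ij}$ and $\varphi''(g)=q_{ij}(1+q_{ij})$. By \eqref{Log}, $g$ has quadratic variation $2t$ and drift
\[
\frac1{2N}\Big(\frac1{\sx_i}-\frac1{\sx_j}\Big)+1+2q_{ij}+\sum_{\ell\ne i,j}(q_{i\ell}-q_{j\ell}).
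\]
So the drift of $\varphi(g)$ is
\[
\frac1{2N\sx_i}-q_{ij}^2+\sum_{\ell\ne i,j}T_{ij\ell},\qquad T_{ij\ell}=\frac{\sx_j\sx_\ell}{(\sx_i-\sx_\ell)(\sx_j-\sx_\ell)} .
\]
In the sum over $i\le n<j$, group the terms $T$ in pairs:
\[
T_{ij\ell}+T_{i\ell j}=-q_{ij}q_{i\ell}\le0\quad\text{if }\ell>n,\qquad
T_{ij\ell}+T_{\ell ji}=-q_{ij}q_{\ell j}\le0\quad\text{if }\ell\le n .
\]
The only positive terms left are the $n(N-n)$ terms $1/(2N\sx_i)$, and each is at most $1/(2N\sx_n)$.
\end{proof}

\begin{prop}\label{PropNonInt}
Let $\omega=(\bx,\gamma)\in\Omega_+$ with $\bx\in\W^\circ_{\infty,+}$. Almost surely, $(\sx_i(t))_{i\ge1}\in\W^\circ_{\infty,+}$ for all $t\ge0$.
\end{prop}

\begin{proof}
Passing to the limit in \eqref{Pos} shows that every $\sx_n$ stays positive. Fix $n$, and fix $T,\epsilon>0$. It remains to show that the event
\[
A=\Big\{\min_{t\le T}\sx_n(t)>\epsilon,\ \text{ and }\ \sx_n(t)=\sx_{n+1}(t)\text{ for some }t\le T\Big\}
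\]
has probability zero.

By \eqref{fBounds}, the values $f_n(\omega^{(N)})$ at the points \eqref{Approx} are bounded by a constant $C$, uniformly in $N>n$. Stop the process $f_n(\sx^{(N)}(t))+n(T-t)/(2\epsilon)$ when $\sx_n^{(N)}\le\epsilon$ for the first time. By Lemma \ref{LemLyap}, the result is a non-negative supermartingale on $[0,T]$. So \eqref{Max} gives, for $a>0$,
\[
\Prob\Big(\min_{t\le T}\sx_n^{(N)}(t)>\epsilon,\ \max_{t\le T}f_n(\sx^{(N)}(t))\ge a\Big)\le\frac1a\Big(C+\frac{nT}{2\epsilon}\Big).
\]
Now pass to the limit. On $A$, the event on the left occurs for all large $N$, by uniform convergence and the lower bound in \eqref{fBounds}. By Fatou's lemma, $\Prob(A)$ obeys the same bound. Let $a\to\infty$.
\end{proof}

\subsection{The limiting equation}

\begin{prop}\label{PropDust}
For every $\omega\in\Omega_+$, almost surely, $\bg(t)=\sum_i\sx_i(t)$ for all $t>0$.
\end{prop}

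\begin{proof}
Since $R_k$ is continuous, passing to the limit shows that \eqref{TailSup} holds for $\bX^\omega$. We have $0\le\bg(t)-\sum_i\sx_i(t)\le R_k(\bX_t^\omega)$. For $s>0$, the right-hand side of \eqref{TailSup} tends to zero as $k\to\infty$. So the identity holds on $[s,T]$ almost surely, for all $0<s<T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmISDE}]
The first assertion is Proposition \ref{PropNonInt}. Fix $i$. On the open set $\mathcal{O}_i=\{\omega\in\Omega_+:x_{i-1}>x_i>x_{i+1}\}$, where $x_0=\infty$, define
\begin{equation}\label{Bi}
B_i(\omega)=\gamma-x_i+\sum_{j\ne i}\frac{x_j^2}{x_i-x_j}.
\end{equation}
By \eqref{Tail2} the series converges locally uniformly, so $B_i$ is continuous on $\mathcal{O}_i$. On $\mathcal{O}_i\cap\Omega_+^0$ we have
\begin{equation}\label{BiEq}
B_i(\omega)=\sum_{j\ne i}\frac{x_ix_j}{x_i-x_j}.
\end{equation}
In particular, for $N\ge i$ the interaction term in \eqref{SDE} is $B_i(\bX^{(N)}_t)$.

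Now pass to the limit. By Proposition \ref{PropNonInt}, $\{\bX^\omega_t:t\le T\}$ is a compact subset of $\mathcal{O}_i$. Hence $B_i(\bX_t^{(N)})\to B_i(\bX^\omega_t)$ uniformly on $[0,T]$. Also $\int\sx_i^{(N)}\dd\sw_i\to\int\sx_i\,\dd\sw_i$ locally uniformly in probability, because the integrands converge locally uniformly. Therefore
\[
\sx_i(t)=x_i+\int_0^t\sx_i\,\dd\sw_i-\frac\eta2\int_0^t\sx_i\,\dd s+\int_0^tB_i(\bX^\omega_s)\,\dd s .
\]
By Proposition \ref{PropDust} and \eqref{BiEq}, this is \eqref{ISDE}. The solution is adapted to $(\mathscr{F}_t)_{t\ge0}$ by construction.

Since $\bg$ is continuous, Proposition \ref{PropDust} shows that $t\mapsto\sum_i\sx_i(t)$ is continuous on $(0,\infty)$, and that almost surely
\[
\lim_{t\downarrow0}\sum_i\sx_i(t)=\gamma .
\]
So the law of the particles determines $\gamma$, and the sum is continuous at $t=0$ exactly when $\gamma=\sum_ix_i$. In that case $\bX^\omega$ lies in $\Omega_+^0$ at all times. On $\Omega_+^0$ the projection $\omega\mapsto\bx$ is injective, with Borel inverse $\bx\mapsto(\bx,\sum_ix_i)$. So the particles inherit the Markov property of $\bX^\omega$.
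\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmStat}]
The measure $\mathsf{IBes}_\eta$ is carried by $\W^\circ_{\infty,+}$. So Theorem \ref{ThmISDE}, applied conditionally on the initial state, gives \eqref{ISDE}. If $\mathfrak{m}=\mathfrak{M}^\eta$, the particles have law $\mathsf{IBes}_\eta$ at all times, by Proposition \ref{PropInv}. Conversely, suppose that they have this law at all times. By Proposition \ref{PropDust}, $\bX_t$ then has law $\mathfrak{M}^\eta$ for every $t>0$. Letting $t\downarrow0$ and using continuity of the paths, we get $\mathfrak{m}=\mathfrak{M}^\eta$.
\end{proof}

\end{document}
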